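\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ic}{\mathbf{IC}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\qKL}{\partial P}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tA}{\widetilde{A}}

\title[Hypercube formulas beyond symmetric groups]{Hypercube formulas for Kazhdan-Lusztig polynomials beyond symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hypercube formula computes Kazhdan-Lusztig polynomials of symmetric groups by induction on the rank. We extend it, together with the positivity of its pieces, to all classical Weyl groups and to affine symmetric groups. Two layers of hypercubes are needed in place of one. We show that two is optimal, and determine all irreducible Coxeter groups which admit a formula of this kind.
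\end{abstract}

\maketitle

\section{Introduction}

Kazhdan-Lusztig polynomials $P_{x,y}$ are attached to pairs of elements of a Coxeter group. For symmetric groups, Blundell, Buesing, Davies, Veli\v{c}kovi\'c and Williamson \cite[Theorem 3.7]{BBDVW} wrote the $q$-derivative of $P_{x,y}$ as a sum of two positive pieces. One comes from a symmetric group of smaller rank. The other is a sum over hypercubes in the Bruhat graph. Their formula has been studied further in type $A$ (see \cite{BG1,BG2,BM}). Its motivation was the combinatorial invariance conjecture of Lusztig and Dyer, of which a proof has since been given by other means \cite{OAI}.

The hypercube formula has remained special to symmetric groups. Gurevich and Wang \cite{GW} found a positive two-term decomposition for every finite Coxeter group, with the hypercubes replaced by relative $R$-polynomials. They evaluated these in terms of hypercubes for $S_{n-1}\subset S_n$, and asked what should play the role of a hypercube in other types.

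In this work we answer their question for the classical groups, and also treat affine type $A$. In types $B$ and $D$ one sums over \emph{stacks} of two hypercubes, the second standing on the crown of the first. For affine symmetric groups there are two hypercube pieces, each of the same shape as in \cite{BBDVW}. The inductive piece then comes from an affine symmetric group of smaller rank, which is not a parabolic subgroup. All pieces have non-negative coefficients, and the computation involves only elements of $[x,y]$.

These formulas come from a structure on the set of reflections which we call a \emph{splitting into layers}. We classify the groups which have one. One layer suffices exactly in type $A$, and exactly two are needed in types $B$, $D$, $I_2(5)$ and $\tA$. The other finite groups need more, and the other infinite groups have no splitting.

Our starting point is Dyer's path formula for $R$-polynomials \cite{Dy93}. The idea of cutting a reflection order into segments is his, and it was first applied to the hypercube formula in \cite{GW}. The use of hyperbolic localization for positivity follows Billey and Braden \cite{BiBr}. Like the theorem of \cite{BBDVW}, our formula uses the labels of the Bruhat graph. We do not prove a label-free version in the spirit of \cite[Conjecture 3.8]{BBDVW}.

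\subsection{Structure of this paper}
Background is collected in \S\ref{sec:background}. The results are stated in \S\ref{sec:formula}, with two examples. In \S\ref{sec:proof} we prove the formula for any splitting, and establish positivity. The splittings are constructed in \S\ref{sec:layers}, which is purely combinatorial. The classification is proved in \S\ref{sec:limits}.

\section{Kazhdan-Lusztig polynomials and reflection orders}\label{sec:background}

\subsection{The Bruhat graph}
Let $(W,S)$ be a Coxeter system of finite rank, with length function $\ell$ and reflections $T$. A general reference is \cite{BjBr}. The \emph{Bruhat graph} has an edge $tv\to v$ with \emph{label} $t$ whenever $t\in T$ and $tv>v$. A sequence of reflections $r_1,\dots,r_k$ \emph{climbs from $v$} if
\[
v<r_1v<r_2r_1v<\dots<r_k\cdots r_1v .
\]
The polynomials $P$ and $R$ of \cite{KL79} satisfy
\begin{equation}\label{eq:KL}
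q^{\ell(y)-\ell(x)}P_{x,y}(q^{-1})=\sum_{x\le u\le y}R_{x,u}P_{u,y}.
\end{equation}
For $x<y$, the polynomial $P_{x,y}$ is determined by its \emph{$q$-derivative}
\[
\qKL_{x,y}=\frac{P_{x,y}(q)-q^{\ell(y)-\ell(x)}P_{x,y}(q^{-1})}{1-q}.
\]

\subsection{Results of Dyer}
We identify reflections with positive roots. A \emph{reflection order} is a total order $\prec$ on $T$ in which a positive combination of two roots always lies between them. By a \emph{segment} we mean a convex subset of $(T,\prec)$. We use the following facts from \cite{Dy90,Dy91,Dy93}.
\begin{enumerate}
\item[(D1)] A subgroup $W'$ generated by reflections is canonically a Coxeter group, with reflections $T\cap W'$. Each coset $W'v$ has a unique shortest element $v_0$. The map $w\mapsto wv_0$ identifies the labelled Bruhat graph of $W'$ with the full subgraph on $W'v$.
\item[(D2)] Two distinct reflections lie in a unique maximal dihedral reflection subgroup. Every diamond in the Bruhat graph lies in a coset of such a subgroup.
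\item[(D3)] The reverse of a reflection order, and its restriction to a reflection subgroup, are reflection orders. A finite initial segment has the form $s_1\prec s_1s_2s_1\prec\cdots$ for a reduced word $s_1s_2\cdots s_k$. If $W$ is finite, every reduced word arises in this way.
\item[(D4)] Put $z=q^{1/2}-q^{-1/2}$. For any reflection order,
\[
q^{(\ell(v)-\ell(u))/2}R_{v,u}=\sum z^k,
\]
summed over the sequences $r_1\prec\dots\prec r_k$ which climb from $v$ to $u$.
\end{enumerate}

\subsection{Hypercube clusters}
We recall the definitions of \cite{BBDVW}. Let $E$ be a set of edges with target $v$ in a directed acyclic graph, ordered by comparing their sources. A finite subset $Y\subset E$ \emph{spans a hypercube} if the Hasse diagram of the lattice of subsets of $Y$ has a unique embedding into the graph with bottom edges $Y$. The image $\theta(Y)$ of its top vertex is the \emph{crown}, and $\theta(\emptyset)=v$. The set $E$ \emph{spans a hypercube cluster} if each finite antichain in $E$ spans a hypercube. One then puts $\theta(F)=\theta(F_{\max})$ for any finite $F\subset E$.

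A \emph{hypercube decomposition} of $[x,y]$ is a proper subinterval $J=[x,c]$ with two properties. It contains every diamond of $[x,y]$ of which it contains two adjacent edges. At each $v\in J$, the edges coming from $[x,y]\setminus J$ span a hypercube cluster in $[x,y]$.

\section{The new formula}\label{sec:formula}

\subsection{Layers and splittings}
Fix a reflection order and a segment $\Psi$. Let $E_\Psi(v)$ be the set of edges with target $v$ and label in $\Psi$. We call $\Psi$ a \emph{layer} if the following hold for every $v\in W$:
\begin{enumerate}
\item $E_\Psi(v)$ spans a hypercube cluster in the full subgraph on $\langle\Psi\rangle v$;
\item a sequence $r_1\prec\dots\prec r_k$ in $\Psi$ climbs from $v$ if and only if it labels an antichain of this cluster, and the crown is then $r_k\cdots r_1v$.
\end{enumerate}
For example, a single reflection is a layer.

A \emph{splitting} of $W$ is a reflection order together with a partition of $T$ into finitely many segments
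\[
\Psi^-_h\prec\dots\prec\Psi^-_1\prec T'\prec\Psi^+_1\prec\dots\prec\Psi^+_j .
\]
Here each $\Psi_i^+$ is a layer, each $\Psi_i^-$ is a layer for the reverse order, and $T'=T\cap W'$ for a proper reflection subgroup $W'$. We allow $W'$ to be trivial. The \emph{number of layers} is $h+j$.

\subsection{The hypercube pieces}
Fix a splitting and elements $x<y$. A \emph{positive stack} on $v$ is a sequence of antichains, possibly empty,
\[
Y_1\subset E_{\Psi^+_1}(v),\quad Y_2\subset E_{\Psi^+_2}(\theta(Y_1)),\quad\dots,\quad Y_j\subset E_{\Psi^+_j}(\theta(Y_{j-1})).
\]
Its \emph{dimension} is $k=\sum|Y_i|$ and its \emph{crown} is $u=\theta(Y_j)$, with $u=v$ if $j=0$. \emph{Negative stacks} are defined in the same way from $\Psi_1^-,\dots,\Psi_h^-$. Set
\[
\tQ^\pm_v=\sum(q-1)^{k-1}\,q^{(\ell(u)-\ell(v)-k)/2}\,P_{u,y},
\]
summed over the positive (resp.\ negative) stacks on $v$ of dimension $k\ge1$. Only stacks lying in $[v,y]$ contribute. The two \emph{hypercube pieces} are
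\[
Q^-_{x,y}=\tQ^-_x\qquad\text{and}\qquad Q^+_{x,y}=q^{\ell(y)-\ell(x)-1}\,\tQ^+_x(q^{-1}).
\]

\subsection{The inductive piece}
By (D1), the coset $W'x$ inherits from $W'$ an order $\le'$, a length function $\ell'$ and polynomials $P'$, $R'$. Let
\[
L=\{v\in W'x\mid x\le' v\text{ and }v\le y\}.
\]
For $v\in L$ define $d(v)$ by
\[
\ell(v)-\ell(x)=\ell'(v)-\ell'(x)+2d(v).
\]
It is a non-negative integer, because each edge changes $\ell$ by an odd number. Put
\[
\kappa^\pm_v=P_{v,y}+(q-1)\tQ^\pm_v .
\]
There are unique polynomials $\gamma_w$ such that
\[
q^{d(v)}\kappa^-_v=\sum_{x\ne w\in L}\gamma_wP'_{v,w}\qquad\text{for all }x\ne v\in L.
\]
The \emph{inductive piece} is
\[
I_{x,y}=\sum_{x\ne w\in L}\gamma_w\,\qKL'_{x,w}.
\]
The three pieces involve only polynomials for $W'$ and polynomials $P_{u,y}$ with $u>x$. If $h=0$ and $W'$ is a standard parabolic subgroup, then $L=[x,y]\cap W'x$, $d=0$ and $\kappa_v^-=P_{v,y}$. In that case $I_{x,y}$ is defined exactly as in \cite{BBDVW}.

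\subsection{The standard splittings}\label{sec:standard}
We use the usual permutation models.
\begin{itemize}
\item Type $A_{n-1}$ acts on $\{0,\dots,n-1\}$. Put $m=0$.
\item Types $B_n$ ($n\ge2$) and $D_n$ ($n\ge4$) act on $\{\pm1,\dots,\pm n\}$, with $v(-a)=-v(a)$. Put $m=-n$.
\item Type $\tA_{n-1}$ ($n\ge 2$) acts on $\ZM$, with $v(a+n)=v(a)+n$. Put $m=0$.
\end{itemize}
In each model, if a reflection $t$ exchanges $b$ and $a$ with $b<a$, then
\begin{equation}\label{eq:up}
tv>v\iff v^{-1}(b)<v^{-1}(a).
\end{equation}
Let $T'$ consist of the reflections fixing $m$. They generate a group $W'$ of the same family, with $n$ replaced by $n-1$. Write $t_a$ for the reflection exchanging $m$ and $a$. We divide the $t_a$ as follows, according to the value of $a$:
\[
\begin{array}{c|c|c|c}
 & \Psi_1^- & \Psi_1^+ & \Psi_2^+\\ \hline
A_{n-1} & & 0<a<n & \\
B_n & & 0<a<n & -n<a<0\text{ or }a=n\\
D_n & & 0<a<n & -n<a<0\\
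\tA_{n-1} & a<0,\ n\nmid a & a>0,\ n\nmid a &
\end{array}
\]
Within each of these sets, $t_a\prec t_b$ if $a>b$. We will see that the antichains of a positive layer at $v$ are easy to list. They are the decreasing subsequences of the string of $v$ which lie to the right of $m$ and have entries in the given range.

\subsection{Two theorems}

\begin{thm}\label{thm:main}
For every splitting of a Coxeter group and all $x<y$,
\[
\qKL_{x,y}=Q^-_{x,y}+I_{x,y}+Q^+_{x,y}.
\]
The partitions of \S\ref{sec:standard} are splittings. For these, the polynomials $\gamma_w$, $I_{x,y}$ and $Q^\pm_{x,y}$ have non-negative coefficients.
\end{thm}

In types $A$, $B$ and $D$ the piece $Q^-_{x,y}$ is zero. The next proposition shows that in type $A$ we recover the formula of \cite{BBDVW}, and that in type $\tA$ both hypercube pieces keep their original form.

\begin{prop}\label{prop:literal}
In types $A$ and $\tA$, let $E^\pm$ be the set of edges of $[x,y]$ with target $x$ and label in $\Psi_1^\pm$. Then $E^\pm$ spans a hypercube cluster in $[x,y]$, and
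\[
\tQ^\pm_x=\sum_{\emptyset\ne F\subset E^\pm}(q-1)^{|F|-1}P_{\theta(F),y}.
\]
\end{prop}

The second theorem gives the exact range of such formulas.

\begin{thm}\label{thm:optimal}
Let $W$ be irreducible. The least number of layers in a splitting of $W$ is:
\begin{enumerate}
\item one, in type $A$;
\item two, in types $B_n$ ($n\ge2$), $D_n$ ($n\ge4$), $I_2(5)$ and $\tA_n$ ($n\ge1$);
\item finite and at least three, for every other finite group.
\end{enumerate}
No other infinite group has a splitting. Moreover, outside type $A$ some interval $[\id,y]$ with $y\neq\id$ has no hypercube decomposition.
\end{thm}

\subsection{Two worked examples}

\subsubsection{The whole of $B_2$}
Take $x=\id$ and $y=w_0$. This interval has no hypercube decomposition (see \S\ref{sec:single}). The set $L$ has two elements, and $I_{x,y}=1$. There are three stacks of dimension one, with crowns $t_{-1}$, $t_1$ and $t_2$ of lengths $1$, $3$ and $3$. There is one of dimension two, with crown $t_{-1}t_1=w_0$. Hence
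\[
\tQ^+_x=1+2q+(q-1)q=1+q+q^2 .
\]
We obtain $\qKL_{x,y}=1+(q+q^2+q^3)$, so $P_{x,y}=1$.

\subsubsection{A singular interval in $\tA_2$}
Let $s_i$ exchange $i$ and $i+1$, and take $y=s_1s_2s_0s_1$. For $u\le y$ other than $\id$ and $s_1$ we have $P_{u,y}=1$.

First let $x=s_1$. Then $L=\{x\}$. The edges labelled $t_1,t_2$ span a square, as do those labelled $t_{-1},t_{-2}$. Thus $\tQ^\pm_{s_1}=2+(q-1)=1+q$, and
\[
\qKL_{s_1,y}=(1+q)+0+(q+q^2).
\]
So $P_{s_1,y}=1+q$.

Now let $x=\id$. Each of $E^\pm$ is a chain of two edges, and again $\tQ^\pm_x=1+q$. This time $L=\{\id,s_1\}$ and $\gamma_{s_1}=\kappa^-_{s_1}=q+q^2$. Therefore
\[
\qKL_{\id,y}=(1+q)+(q+q^2)+(q^2+q^3),
\]
and $P_{\id,y}=1+q$.

\section{Algebra and geometry of the new formula}\label{sec:proof}

Here we prove Theorem \ref{thm:main}, apart from the claim that the standard partitions are splittings. That claim is proved in \S\ref{sec:layers}.

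\subsection{Proof of the identity}
Consider functions $W\to\ZM[q^{\pm1/2}]$ supported on $[\id,y]$. For $t\in T$, let $U_t$ be the operator with $(U_tf)(v)=f(tv)$ if $tv>v$, and $(U_tf)(v)=0$ otherwise. Only finitely many $U_t$ are non-zero. For a segment $\Psi$ put
\[
M_\Psi(z)=\prod_{t\in\Psi}(1+zU_t),
\]
with factors increasing from left to right. Let $M^\op_\Psi(z)$ be the reverse product. As $U_t^2=0$, we have
\begin{equation}\label{eq:inverse}
M_\Psi(-z)^{-1}=M_\Psi^\op(z).
\end{equation}
Expanding the product shows that $(M_\Psi(z)f)(v)$ is the sum of $z^kf(r_k\cdots r_1v)$ over the increasing sequences in $\Psi$ which climb from $v$.

Let $p(u)=q^{(\ell(u)-\ell(y))/2}P_{u,y}$, and let $\Psi^\pm$ be the union of the $\Psi_i^\pm$. By the definition of a layer, the increasing sequences in $\Psi^+$ which climb from $v$ correspond to the positive stacks on $v$. Decreasing sequences in $\Psi^-$ correspond to negative stacks. Therefore
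\begin{equation}\label{eq:kappa}
\begin{aligned}
(M_{\Psi^+}(z)p)(v)&=q^{(\ell(v)-\ell(y))/2}\kappa_v^+,\\
(M^\op_{\Psi^-}(z)p)(v)&=q^{(\ell(v)-\ell(y))/2}\kappa_v^-.
\end{aligned}
\end{equation}

Write a bar for the substitution $q^{1/2}\mapsto q^{-1/2}$, which sends $z$ to $-z$. By (D4), equation \eqref{eq:KL} says that $\bar p=M_T(z)p$. Applying the bar gives
\[
p=M_{\Psi^-}(-z)\,M_{T'}(-z)\,M_{\Psi^+}(-z)\,\bar p .
\]
By (D1), (D3) and (D4), both $M_{T'}(z)$ and $M_{T'}^\op(z)$ have entries $q^{(\ell'(v)-\ell'(w))/2}R'_{v,w}$ on each coset of $W'$. So \eqref{eq:inverse} yields
\[
M_{T'}(z)\,M^\op_{\Psi^-}(z)\,p=\overline{M_{\Psi^+}(z)\,p}.
\]
We evaluate at $x$, multiply by $q^{(\ell(y)-\ell(x))/2}$ and use \eqref{eq:kappa}:
\begin{equation}\label{eq:duality}
\sum_{v\in L}R'_{x,v}\,q^{d(v)}\kappa_v^-=q^{\ell(y)-\ell(x)}\kappa_x^+(q^{-1}).
\end{equation}
On the left, the term $v=x$ is $P_{x,y}+(q-1)Q^-_{x,y}$. By \eqref{eq:KL} for $W'$, the other terms add up to
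\[
\sum_{x\ne w\in L}\gamma_w\sum_{x<'v\le'w}R'_{x,v}P'_{v,w}=(q-1)I_{x,y}.
\]
The right side of \eqref{eq:duality} is $q^{\ell(y)-\ell(x)}P_{x,y}(q^{-1})-(q-1)Q^+_{x,y}$. Rearranging and dividing by $q-1$ proves the identity.

\subsection{Positivity of the hypercube pieces}\label{sec:hecke}
For a standard parabolic subgroup of a finite Coxeter group, \cite[Theorem 1.2]{GW} states that the $\gamma_w$, $I_{x,y}$ and $\qKL_{x,y}-I_{x,y}$ have non-negative coefficients. This settles positivity in types $A$, $B$ and $D$. It remains to treat type $\tA$.

We begin with a general calculation. Let $s_1s_2\cdots$ be a reduced word, and put $w_k=s_1\cdots s_k$ and $r_k=w_kw_{k-1}^{-1}$. Then $w_k^{-1}v=s_kw_{k-1}^{-1}v$ is longer than $w_{k-1}^{-1}v$ exactly when $r_kv>v$. Hence
\begin{equation}\label{eq:length}
\ell(w_k^{-1}v)=k+\ell(v)-2\,\#\{i\le k\mid r_iv<v\}.
\end{equation}
In the Hecke algebra put $H_u=q^{-\ell(u)/2}T_u$, so that $H_s^2=1+zH_s$. The Kazhdan-Lusztig basis element is $C_y=\sum p(u)H_u$. Let $f_k(v)$ be the coefficient of $H_{w_k^{-1}v}$ in $H_{w_k^{-1}}C_y$. The rule for multiplying by $H_{s_k}$ gives
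\begin{equation}\label{eq:fk}
f_0=p,\qquad f_k=(1+zU_{r_k})f_{k-1}.
\end{equation}
Every product $H_wC_y$ has coefficients in $\ZM_{\ge0}[q^{\pm1/2}]$ in the basis $\{H_u\}$. This is due to Dyer and Lehrer \cite{DL} for finite Weyl groups, to Grojnowski and Haiman \cite{GH} in the Kac--Moody case, and to Gobet \cite{Go} in general. So each $f_k(v)$ has non-negative coefficients.

In type $\tA$, by (D3) we may take $r_1,r_2,\dots$ to be the elements of $\Psi^+$ in decreasing order, or those of $\Psi^-$ in increasing order. For large $k$, the function $f_k$ is then the corresponding function in \eqref{eq:kappa}. Summing \eqref{eq:fk} gives
\[
\tQ^\pm_x=q^{(\ell(y)-\ell(x)-1)/2}\sum_{k\,:\;r_kx>x}f_{k-1}(r_kx).
\]
Thus $Q^\pm_{x,y}$ has non-negative coefficients.

\subsection{Positivity of the inductive piece}
We stay in type $\tA_{n-1}$. Let $n_\pm(v)$ be the number of $t\in\Psi^\pm$ with $tv<v$. Counting inversions gives
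\[
\ell(v)=\ell'(v)+n_+(v)+n_-(v),\qquad n_+(v)-n_-(v)=v^{-1}(0).
\]
Since $v^{-1}(0)$ is constant on $W'x$, it follows that $d(v)=n_+(v)-n_+(x)$.

Work over a finite field. Let $X$ be the Schubert variety of $y$ in the affine flag variety of $SL_n$. Normalize its \'etale intersection cohomology complex $\ic$ to be the constant sheaf on the open cell. Over $\mathbb{F}_q$, its trace function $\varphi$ has value $P_{u,y}(q)$ on the cell of $u$ \cite{KL80}.

Let $\mathbb{G}_m$ act through the cocharacter of $PGL_n$ whose pairing with a positive root is $\pm1$ on $\Psi^\pm$ and $0$ on $T'$. The component $X'$ of the fixed locus through $x$, in the whole flag variety, is the affine flag variety of $SL_{n-1}$. Its cells are indexed by $(W'x,\le')$. Let $\iota$ be the inclusion of the set of points of $X$ attracted to $X'$, and let $\rho$ be the map taking such a point to its limit.

Braden's theorem \cite{Braden} says that the hyperbolic localization $\rho_!\iota^*\ic$ is pure of weight zero. This complex is equivariant for the Iwahori subgroup of $SL_{n-1}$. Geometrically it is therefore a direct sum of shifted intersection cohomology complexes of Schubert varieties in $X'$. Its stalks are pure by the usual contraction argument (see \cite[\S4.2]{BBDVW}).

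\begin{lem}
The Poincar\'e polynomial of the stalk of $\rho_!\iota^*\ic$ at $v\in W'x$ is $q^{n_+(v)}\kappa_v^-$.
\end{lem}

\begin{proof}
By purity, it is enough to show that this polynomial is the sum of $\varphi$ over the $\mathbb{F}_q$-points of $\rho^{-1}(v)$, for every finite extension $\mathbb{F}_q$ of the base field. We may assume $v\le y$.

Let $N$ and $N^-$ be the positive and negative unipotent subgroups of the loop group. A stable open neighbourhood of $v$ in $X$ is
\[
(N\cap vN^-v^{-1})\times(N^-v\cap X),
\]
and $\varphi$ depends only on the second factor. In the first factor, the points attracted to $1$ form an affine space of dimension $n_+(v)$.

For the second factor, use the notation of \S\ref{sec:hecke} for $\Psi^-$. Let $G_k=N^-\cap w_kNw_k^{-1}$, the product of the negative root subgroups of $r_1,\dots,r_k$. For large $k$, the attracted points form $G_kv\cap X$, and the stabilizer of $v$ in $G_k$ has $q^{n_-(v)}$ points. The elements $w_k^{-1}g$ with $g\in G_k$ represent the points of the cell of $w_k^{-1}$. As $\varphi=q^{\ell(y)/2}C_y$, convolution gives
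\[
\sum_{g\in G_k(\mathbb{F}_q)}\varphi(gv)=(T_{w_k^{-1}}*\varphi)(w_k^{-1}v)=q^{(k+\ell(y)-\ell(w_k^{-1}v))/2}f_k(v).
\]
By \eqref{eq:length} and \eqref{eq:kappa} this is $q^{n_-(v)}\kappa_v^-$. So the second factor contributes $\kappa_v^-$.
\end{proof}

Taking stalks in the direct sum decomposition, we obtain
\[
q^{n_+(v)}\kappa_v^-=\sum_{w\in W'x,\ w\le y}c_wP'_{v,w},
\]
where each $c_w$ has non-negative coefficients. By triangularity, $\gamma_w=q^{-n_+(x)}c_w$ for $x\ne w\in L$. Finally, $\qKL'_{x,w}$ has non-negative coefficients, by Theorem \ref{thm:main} for $W'$ and induction on $n$. (For $n=2$ the group $W'$ is trivial.) Hence so does $I_{x,y}$.

\section{Combinatorics of the layers}\label{sec:layers}

\subsection{The reflection orders}
We first show that the sets in \S\ref{sec:standard} are segments of a reflection order.

In types $A$ and $\tA$, the positive roots are $\e_b-\e_a$ with $a<b$, and such a root has height $b-a$. There is a linear form equal to $\pm1$ on $\Psi^\pm$ and to $0$ on $T'$. Its ratio to the height is $1/a$ on $t_a$. Order the roots by this ratio, and break the ties in $T'$ by any reflection order. The result is a reflection order of the required form.

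In types $B$ and $D$, put $\e_{-a}=-\e_a$, so that $t_a$ has root $\e_n+\e_a$. Let $s_i$ have root $\e_{i+1}-\e_i$ for $i\geq1$. Let $s_0$ have root $2\e_1$ in type $B$ and $\e_1+\e_2$ in type $D$. Consider the reduced words
\[
s_{n-1}\cdots s_1s_0s_1\cdots s_{n-1}\quad(\text{type }B),\qquad
s_{n-1}\cdots s_1s_0s_2\cdots s_{n-1}\quad(\text{type }D).
\]
They give the reflections
\[
t_{-(n-1)},\dots,t_{-1},\ t_n,\ t_1,\dots,t_{n-1},
\]
with $t_n$ omitted in type $D$. Extend this sequence to a reflection order by (D3), and reverse it.

\subsection{Explicit description of the hypercubes}
The layer property of $\Psi$ depends only on the group $\langle\Psi\rangle$ and the order on $\Psi$, by (D1). In types $B$ and $D$, the set $\Psi_1^+$ generates the symmetric group on $\{-n,1,\dots,n-1\}$. In type $D$, the set $\Psi_2^+$ generates the symmetric group on $\{-n,\dots,-1\}$. Both are copies of the set $\Psi_1^+$ of type $A$. In type $\tA$, the symmetry $a\mapsto-a$ exchanges $\Psi_1^+$ with $\Psi_1^-$ in its reverse order.

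Three cases remain, and in each of them $\langle\Psi\rangle=W$.

\begin{prop}\label{prop:layer}
The set $\Psi^+_1$ in types $A$ and $\tA$, and the set $\Psi_2^+$ in type $B$, are layers. The crown of a non-empty antichain is the least upper bound in $W$ of its sources.
\end{prop}

In type $A$ this is known \cite{BBDVW,GW}, and the underlying identity for $R$-polynomials goes back to Brenti (see \cite[\S5]{BG1}).

\begin{proof}
Write the set as $\{t_a\mid a\in\Lambda\}$. Fix $v$ and put $\pi=v^{-1}$. Call a subset $Y=\{a_1>\dots>a_k\}$ of $\Lambda$ \emph{admissible} if
\[
\pi(m)<\pi(a_1)<\dots<\pi(a_k).
\]
Put $a_0=m$ and $v_Y=t_{a_k}\cdots t_{a_1}v$. In type $\tA$, the entries of an admissible set are distinct modulo $n$, because $\pi(a+n)=\pi(a)+n$.

\emph{Step 1: climbing sequences.} Let $Y$ be admissible and non-empty, and let $b\in\Lambda$ with $b<a_k$. We claim that
\begin{equation}\label{eq:next}
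v_Y^{-1}(m)=\pi(a_k),\qquad\text{and}\qquad t_bv_Y>v_Y\iff\pi(b)>\pi(a_k).
\end{equation}
Each $t_a$ fixes the elements of $\Lambda$ smaller than $a$, except in type $\tA$ those congruent to $a$. This gives the first statement. It also gives $v_Y^{-1}(b)=\pi(b)$, unless we are in type $\tA$ and $b=a_i-ln$ with $l>0$. In that case $v_Y^{-1}(b)=\pi(a_{i-1})-ln$ and $\pi(b)=\pi(a_i)-ln$ are both less than $\pi(a_k)$. In either case \eqref{eq:up} gives the second statement.

By induction, an increasing sequence $t_{a_1}\prec\dots\prec t_{a_k}$ climbs from $v$ if and only if $Y$ is admissible. Also $Y\mapsto v_Y$ is injective: the position of $m$ in $v_Y$ determines $a_k$, and we can remove $t_{a_k}$ and repeat.

\emph{Step 2: least upper bounds.} In our three groups, Bruhat order is given by pointwise comparison of the functions
\[
u[i,j]=\#\{l\le i\mid u(l)\ge j\};
\]
see \cite[\S\S2.1, 8.1, 8.3]{BjBr}. Let $g_Y(i,j)=v_Y[i,j]-v[i,j]$, and consider the rectangles
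\[
\square_a=\{(i,j)\mid\pi(m)\le i<\pi(a),\ m<j\le a\}.
\]
At step $l$ of the climb, exchanging $m$ and $a_l$ adds $1$ on the rectangle
\[
\pi(a_{l-1})\le i<\pi(a_l),\qquad m<j\le a_l .
\]
These rectangles are disjoint, with union $\square_Y=\bigcup_{a\in Y}\square_a$. This determines $g_Y$.
\begin{itemize}
\item In type $A$, $g_Y$ is the indicator function of $\square_Y$.
\item In type $B$, it is the indicator function of the union of $\square_Y$ and its image under the central symmetry. Indeed, the rectangles with $a_l<0$ lie in the lower half, and their images lie in the upper half. If $a_1=n$, the first rectangle is its own image and is added once. The later ones then lie to its right, and their images to its left.
\item In type $\tA$, $g_Y(i,j)$ is the number of $l\in\ZM$ with $(i+ln,j+ln)\in\square_Y$. The rectangles $\square_a$ share their lower left corner, so their intersections with this diagonal progression are nested.
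\end{itemize}
In every case $g_Y=\max_{a\in Y}g_{\{a\}}$. Thus $v_Y$ is the least upper bound of the $t_av$ with $a\in Y$.

\emph{Step 3: antichains.} Let $b<a$ label two edges with target $v$. If $\pi(b)<\pi(a)$, then $\square_b\subset\square_a$, so $t_bv<t_av$. Otherwise $\{a,b\}$ is admissible. Then the least upper bound of $t_av$ and $t_bv$ differs from both, so they are incomparable. Hence the antichains are exactly the admissible sets.

\emph{Step 4: hypercubes.} Let $Y$ be admissible and $a\in Z\subset Y$. The elements $v_Z$ and $v_{Z\setminus\{a\}}$ differ by a conjugate of $t_a$, and the first is the larger by Step 2. So $Z\mapsto v_Z$ embeds a hypercube with crown $v_Y$.

Consider another embedding with the same bottom edges. We show by induction on $|Z|$ that it sends $Z$ to $v_Z$. Let $a>b$ be the two smallest elements of $Z$, and put $u=v_{Z\setminus\{a,b\}}$. The image of $Z$ is the top of a diamond on $t_au$ and $t_bu$. By (D2), this diamond lies in $\langle t_a,t_b\rangle u$. The group $\langle t_a,t_b\rangle$ has type $A_2$, or type $B_2$ if $a=n$. We have $u^{-1}(m)<u^{-1}(a)<u^{-1}(b)$, so by \eqref{eq:up} its other reflections all lower $u$. Thus $u$ lies two steps below the top of the coset, and the diamond is unique.
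\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Proposition \ref{prop:literal}]
By symmetry it suffices to treat $E^+$. It spans a hypercube cluster inside $[x,y]$, because crowns are least upper bounds.

Take $v=x$ in the notation above. If $t_au>u$, we may apply \eqref{eq:length} to both sides of $w_{k-1}^{-1}r_ku=w_k^{-1}u$, with $r_k=t_a$. This gives
\[
\ell(t_au)-\ell(u)=1+2\bigl(\nu(t_au)-\nu(u)\bigr),
\]
where $\nu(u)$ is the number of $b\in\Lambda$ with $b<a$ and $t_bu<u$. By \eqref{eq:next}, at step $i$ of the climb to $v_Y$ the bracket counts the $b\in\Lambda$ with $b<a_i$ and $\pi(a_{i-1})<\pi(b)<\pi(a_i)$. Summing over $i$, we find
\[
\ell(v_Y)-\ell(x)=|Y|+2e(Y),
\]
where $e(Y)$ is the number of edges strictly below an element of $Y$. Hence the weight of $Y$ in $\tQ^+_x$ is $(q-1)^{|Y|-1}q^{e(Y)}$. This is the sum of $(q-1)^{|F|-1}$ over all $F$ with $F_{\max}=Y$.
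\end{proof}

\section{The limits of the formula}\label{sec:limits}

In this section we prove Theorem \ref{thm:optimal}.

\subsection{Constraints on a splitting}
Subsets of antichains are antichains. So in a layer:
\begin{equation}\label{eq:hereditary}
\text{if an increasing sequence climbs from $v$, so do its subsequences.}
\end{equation}
By (D1) and (D3), this property passes to the intersection of a layer with any reflection subgroup.

\begin{lem}\label{lem:constraints}
Consider a splitting of an irreducible group $W$.
\begin{enumerate}
\item A layer contains at most $r$ reflections of a finite reflection subgroup of rank $r$.
\item No layer contains both canonical generators of an infinite dihedral reflection subgroup.
\item If $T'$ contains two reflections of a dihedral reflection subgroup, it contains them all.
\item $T'$ contains no conjugacy class of $W$.
\end{enumerate}
\end{lem}

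\begin{proof}
(1) We may assume that $W$ is the finite subgroup. By (D3), a segment $r_1\prec\dots\prec r_k$ comes from a reduced product $ws_1\cdots s_k$, with $r_l\cdots r_1w=ws_1\cdots s_l$. In particular it climbs from $w$. Suppose that $s_i=s_j$ with $i<j$, and omit $r_i$. The element reached after applying $r_l$, for $l>i$, is now $ws_1\cdots s_l\,s_i$. So $r_j$ takes $ws_1\cdots s_j$ down to $ws_1\cdots s_{j-1}$, contradicting \eqref{eq:hereditary}. Hence the $s_i$ are distinct.

(2) If $t\prec t'$ are the generators, then $t,t'$ climbs from $t'$, but the subsequence $t'$ does not.

(3) As $T'$ is a segment, it contains two reflections which are consecutive in the dihedral subgroup. These generate it.

(4) Suppose that all conjugates of $s\in S$ lie in $T'$, and let $s'\in S$ not commute with $s$. Apply (3) to the conjugates of $\langle s,s'\rangle$, using the two reflections $s$ and $s'ss'$. It shows that all conjugates of $s'$ lie in $T'$. By irreducibility $T'=T$, a contradiction.
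\end{proof}

\subsection{Finite groups}
A finite group has a splitting into single reflections. In any splitting, the segment $T'$ comes from a factor of a reduced word, so $W'$ is conjugate to a proper standard parabolic subgroup. The least number of reflections outside such a subgroup is as follows:
\[
\begin{array}{cccccccccc}
A_n&B_n&D_n&E_6&E_7&E_8&F_4&H_3&H_4&I_2(k)\\ \hline
n&2n-1&2n-2&16&27&57&15&10&45&k-1
\end{array}
\]
By Lemma \ref{lem:constraints}(1), this number is at most the rank times the number of layers. So one layer forces type $A$, and two layers force type $A$, $B$, $D$ or $I_2(5)$.

It remains to split $I_2(5)$. Let its reflections be $r_1\prec\dots\prec r_5$, and take $T'=\{r_3\}$. The sequence $r_4,r_5$ climbs from exactly one element, the one with inversions $r_1,r_2,r_3$. There the two edges are incomparable and span a unique diamond. At every other element raised by both reflections, the two edges are comparable. So $\{r_4,r_5\}$ is a layer. By symmetry, $\{r_1,r_2\}$ is a layer for the reverse order.

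\subsection{Affine groups}
Let $W$ be affine, with roots $\alpha+k\delta$, where $\alpha$ runs over a finite root system $\Phi$. Suppose that $W$ has a splitting. For fixed $\alpha$, the roots $\alpha+k\delta$ with $k\ge1$ form a monotone sequence. They therefore eventually lie in one segment $b(\alpha)$ of the splitting. If $\alpha$, $\beta$ and $\alpha+\beta$ are roots, then $b(\alpha+\beta)$ lies weakly between $b(\alpha)$ and $b(\beta)$.

By Lemma \ref{lem:constraints}(3), if $b(\alpha)=T'$ then all positive roots $\pm\alpha+k\delta$ lie in $T'$. As $T'\ne T$, there is an $\alpha$ for which both $b(\alpha)$ and $b(-\alpha)$ are layers. They are distinct by Lemma \ref{lem:constraints}(2). So at least two layers are needed.

It also follows that the first or the last value of $b$ is a layer $\Psi$. Put $\Phi_1=b^{-1}(\Psi)$. Then $\Phi_1\cap-\Phi_1=\emptyset$, and $\Phi\setminus\Phi_1$ is closed under addition of roots. Thus $\Phi\setminus\Phi_1$ is a parabolic subset \cite[VI, \S1.7]{Bou}, and
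\[
\Phi_1=\{\alpha\in\Phi\mid\langle\alpha,\lambda\rangle>0\}
\]
for a non-zero coweight $\lambda$. For each integer $k$, the roots $\alpha+k\langle\alpha,\lambda\rangle\delta$ form a finite subsystem isomorphic to $\Phi$. For large $k$, those with $\alpha\in\Phi_1$ lie in $\Psi$. By Lemma \ref{lem:constraints}(1), $|\Phi_1|$ is at most the rank of $\Phi$. The table above shows that $\Phi$ has type $A$.

\subsection{The remaining groups}
Let $W$ be irreducible, infinite and not affine. By a theorem of Edgar \cite{Ed}, it has reflection subgroups of arbitrarily large rank which are \emph{universal}: any two canonical generators have product of infinite order.

Suppose that $W$ has a splitting with $k$ layers, and take such a subgroup of rank $k+1$. By Lemma \ref{lem:constraints}(4), after conjugation it is not contained in $W'$. Write its canonical generators as $r_0,\dots,r_k$, with $r_0\notin T'$. For each $i\ge1$, at least one of $r_i$ and $r_ir_0r_i$ lies outside $T'$. Choose one of them.

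Together with $r_0$, we have $k+1$ reflections outside $T'$. They are palindromes with distinct first letters, so alternating products of any two are reduced. Thus any two are the canonical generators of an infinite dihedral group. By Lemma \ref{lem:constraints}(2) they lie in different layers, a contradiction.

\subsection{Hypercube decompositions outside type $A$}\label{sec:single}
We turn to the last claim of Theorem \ref{thm:optimal}.

\begin{lem}
Let $[\id,c]$ be a hypercube decomposition of $[\id,y]$, and put $k=\ell(y)-\ell(c)$. Then some simple reflection lies below $y$ but not below $c$. Moreover, $c$ is covered by at least $k$ elements, and $y$ covers at least $k$ elements.
\end{lem}

\begin{proof}
Bruhat intervals of length two are diamonds. If $[\id,c]$ contained all atoms of $[\id,y]$, it would therefore contain everything, by induction on length. This gives the first claim.

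All edges of $[c,y]$ with target $c$ belong to the cluster at $c$. We claim that they are covers. If not, choose $tc\to c$ with $\ell(tc)-\ell(c)>1$ minimal. For a maximal dihedral reflection subgroup $D$, write $\ell_D$ for the length function on its cosets. Counting inversions with (D2) gives
\[
\ell(tc)-\ell(c)-1=\sum_{D\ni t}\bigl(\ell_D(tc)-\ell_D(c)-1\bigr).
\]
So for some $D$, the interval from $c$ to $tc$ in $Dc$ has length at least three. By minimality, its two atoms cover $c$ in $W$, and so are incomparable. But they span two different diamonds, a contradiction.

The edges at $c$ thus form an antichain, and span a hypercube. There are at least $k$ of them, by Deodhar's inequality \cite{Dy93b}. A hypercube of dimension at least $k$ in $[c,y]$ has dimension $k$ and crown $y$, and all its edges are covers. The second claim follows.
\end{proof}

If $W$ is irreducible and not of type $A$, it has a standard parabolic subgroup of one of three kinds. In each case we choose $y$ in this subgroup, and suppose that $[\id,c]$ is a hypercube decomposition of $[\id,y]$.
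\begin{itemize}
\item \emph{Dihedral, of order at least $8$.} Take $\ell(y)=4$. Then $\ell(c)\le1$, so $k\ge3$. But $y$ covers only two elements.
\item \emph{Type $D_4$.} Take $y=w_0$, of length $12$. Then $\ell(c)\le6$, so $k\ge6$. But $y$ covers only four elements.
\item \emph{Type $\tA_n$ with $n\ge2$.} Then $c$ lies in a finite standard parabolic subgroup. So its length, and the number of elements covering it, are bounded independently of $y$. This is impossible for $y$ long enough.
\end{itemize}
This completes the proof of Theorem \ref{thm:optimal}.

\begin{thebibliography}{99}

\bibitem{BG1} G.~T.~Barkley and C.~Gaetz, \emph{Combinatorial invariance for Kazhdan--Lusztig $R$-polynomials of elementary intervals}, arXiv:2303.15577.

\bibitem{BG2} G.~T.~Barkley and C.~Gaetz, \emph{The BBDVW conjecture for Kazhdan--Lusztig polynomials of lower intervals}, arXiv:2412.10256.

\bibitem{BiBr} S.~Billey and T.~Braden, \emph{Lower bounds for Kazhdan-Lusztig polynomials from patterns}, Transform. Groups \textbf{8} (2003).

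\bibitem{BjBr} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem{BBDVW} C.~Blundell, L.~Buesing, A.~Davies, P.~Veli\v{c}kovi\'c and G.~Williamson, \emph{Towards combinatorial invariance for Kazhdan-Lusztig polynomials}, Represent. Theory \textbf{26} (2022), 1145--1191.

\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, 1968.

\bibitem{Braden} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003).

\bibitem{BM} F.~Brenti and M.~Marietti, \emph{Kazhdan--Lusztig $R$-polynomials, combinatorial invariance, and hypercube decompositions}, Math. Z. (2025).

\bibitem{Dy90} M.~Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra \textbf{135} (1990).

\bibitem{Dy91} M.~Dyer, \emph{On the ``Bruhat graph'' of a Coxeter system}, Compositio Math. \textbf{78} (1991).

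\bibitem{Dy93} M.~Dyer, \emph{Hecke algebras and shellings of Bruhat intervals}, Compositio Math. \textbf{89} (1993).

\bibitem{Dy93b} M.~Dyer, \emph{The nil Hecke ring and Deodhar's conjecture on Bruhat intervals}, Invent. Math. \textbf{111} (1993).

\bibitem{DL} M.~Dyer and G.~I.~Lehrer, \emph{On positivity in Hecke algebras}, Geom. Dedicata \textbf{35} (1990).

\bibitem{Ed} T.~Edgar, \emph{Universal reflection subgroups and exponential growth in Coxeter groups}, Comm. Algebra \textbf{41} (2013).

\bibitem{Go} T.~Gobet, \emph{Twisted filtrations of Soergel bimodules and linear Rouquier complexes}, J. Algebra \textbf{484} (2017).

\bibitem{GH} I.~Grojnowski and M.~Haiman, \emph{Affine Hecke algebras and positivity of LLT and Macdonald polynomials}, preprint, 2007.

\bibitem{GW} M.~Gurevich and C.~Wang, \emph{Parabolic recursions for Kazhdan-Lusztig polynomials and the hypercube decomposition}, arXiv:2303.09251.

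\bibitem{KL79} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979).

\bibitem{KL80} D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. \textbf{36} (1980).

\bibitem{OAI} OpenAI, \emph{Combinatorial invariance of Kazhdan--Lusztig polynomials}, preprint, September 2026, \url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
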